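# A short count of the components of real double Bruhat cells of types $B_n$, $C_n$ and $F_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gekhtman–Shapiro–Vainshtein formulas for the number of connected components of real double Bruhat cells of types $B_n$, $C_n$ and $F_4$. Starting from Zelevinsky's reduction to orbits over $\mathbb F_2$, it uses only linear algebra and needs no classification of groups generated by transvections.

## 1. Introduction and Main Result

Let $G$ be a simply connected simple algebraic group, split over $\mathbb R$. Fix opposite Borel subgroups $B_+$ and $B_-$, and let $N$ be the unipotent radical of $B_+$. To elements $u,v$ of the Weyl group $W$ one attaches the *reduced double Bruhat cell* $L^{u,v}=N\bar uN\cap B_-vB_-$, where $\bar u$ is the standard lift of $u$; see [Z]. If $w_0$ is the longest element of $W$, then $L^{e,w_0}$ is isomorphic to the intersection of two opposite big cells of the flag variety. For $G$ of type $X_n$, write $\sharp(X_n)$ for the number of connected components of $L^{e,w_0}(\mathbb R)$.

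These numbers were found in [SSV97, SSV98] for type $A$, in [R] for $B_2$ and $G_2$, and in [Z], by means of [SSVZ], for types $D$ and $E$. Gekhtman, Shapiro and Vainshtein [GSV] completed the list as follows.

**Theorem 1.** *If $n\geqslant4$, then $\sharp(B_n)=\sharp(C_n)=(n+5)\cdot2^{n-1}$. The remaining values are $\sharp(B_2)=\sharp(C_2)=8$, $\sharp(B_3)=\sharp(C_3)=30$ and $\sharp(F_4)=80$.*

We reprove this theorem, together with its extension to generic pairs $(u,v)$ (Theorem 4 below).

The proof in [GSV] splits a graph into two simply-laced blocks and glues their orbits by an induction on monotone paths. The orbits of a block containing $E_6$ are taken from the main enumeration theorem of [SSVZ], which sharpens results of Janssen [J] (see also [BH]). Type $F_4$ requires a separate analysis of normal forms. Seven [S] later extended the gluing to several blocks and, building on [BH, J], treated blocks without $E_6$.

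Here a single short statement, Lemma 3, yields both the gluing and the $E_6$ theorem. The separate analysis for $F_4$ is replaced by two braid moves. Apart from a textbook fact on Coxeter elements, the only result we quote is Zelevinsky's theorem, which is also the starting point of [GSV].

Several ingredients are borrowed. The splitting into blocks, the statement of Theorem 3 and the translation by a fixed point come from [GSV]. The quadratic invariant $Q$ and observation (C) below can be found in [SSVZ]. Lemma 1 is a form of the standard irreducibility argument for transvection groups (cf. [GHS, §3]). The coordinates in Lemmas 2 and 4 are the classical permutation models of $W(E_6)$ and $W(A_{m-1})$, reduced modulo 2.

## 2. Proofs

We first recall the construction of [SSVZ, Z]. Let $a_{ij}=\alpha_j(\alpha_i^\vee)$ be the Cartan matrix. A reduced word $\mathbf i=(i_1,\dots,i_d)$ for $(u,v)$ is a shuffle of a reduced word for $u$ in the letters $-1,\dots,-n$ and one for $v$ in the letters $1,\dots,n$. The indices $k$ with a given value of $|i_k|$ form a *row*. Let $k^-$ be the predecessor of $k$ in its row, or $0$ if there is none. Call $k$ *bounded* if $k^->0$, and let $B$ be the set of bounded indices.

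The graph $\Sigma$ has vertices $1,\dots,d$. Two vertices $k<l$ are joined if $k=l^-$, or if $|i_k|$ and $|i_l|$ are adjacent in the Dynkin diagram and one of the following holds:

- $k^-<l^-<k$, and $i_{l^-}$, $i_k$ have the same sign;
- $l^-<k^-<k$, and $i_{k^-}$, $i_k$ have opposite signs.

Put $\Omega_{kr}=1$ if $|i_k|=|i_r|$, and $\Omega_{kr}=a_{|i_k|,|i_r|}\bmod 2$ otherwise. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb F_2^d$. For $r\in B$ define a linear form $f_r$ and a linear involution $\tau_r$ by
$$
f_r(\xi)=\sum_{\{k,r\}\in\Sigma}\Omega_{kr}\xi_k,\qquad \tau_r(\xi)=\xi+f_r(\xi)e_r .
$$
For $D\subseteq B$, let $\Gamma_D$ be the group generated by the $\tau_r$ with $r\in D$.

**Theorem 2** [Z, Theorem 2.2]**.** *Whichever reduced word for $(u,v)$ is chosen, $L^{u,v}(\mathbb R)$ has as many connected components as $\Gamma_B$ has orbits in $\mathbb F_2^d$.*

For a set $D$ of vertices, $\Sigma_D$ denotes the induced subgraph and $\mathbb F_2^D$ the span of the $e_k$, $k\in D$. A *$D$-slice* is a coset of $\mathbb F_2^D$. If $D\subseteq B$, every $D$-slice is $\Gamma_D$-invariant. We call a vector *$D$-active* if $\Gamma_D$ does not fix it, and we call its $\Gamma_D$-orbit *nontrivial*.

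From now on $G$ has type $B_n$, $C_n$ or $F_4$. Its Dynkin diagram is the path $1,\dots,n$ with one double edge, which we take to be the last edge for $B_n$ and $C_n$. **We assume that all $n$ rows are nonempty and that $\Sigma_B$ is connected.**

The rows of short simple roots form the *block* $S$, and those of long simple roots form the block $L$. For a block $K$, let $n_K$ be its number of rows, and put $B_K=B\cap K$. Thus $K$ has $n_K$ unbounded vertices. Three observations follow from the definitions.

(A) *For an edge $\{k,r\}$, one has $\Omega_{kr}=0$ exactly when $k\in S$ and $r\in L$.* For $a,b\in B$, draw an arrow $a\to b$ if $f_b(e_a)=1$. Edges of $\Sigma_B$ inside a block then carry arrows both ways, and edges between the blocks point only from $L$ to $S$.

(B) *Each $\Sigma_{B_K}$ is connected.* Indeed, a path in $\Sigma_B$ that leaves $K$ returns through the same row, so the excursion can be replaced by a segment of that row.

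(C) *The forms $f_r$, $r\in B_K$, are linearly independent on $\mathbb F_2^K$.* Indeed, the smallest index occurring in $f_r$ is $r^-\in K$, and these indices are distinct.

By (C), the group $\Gamma_{B_K}$ has $2^{n_K}$ fixed points in $\mathbb F_2^K$. Let $N_K$ be the number of its nontrivial orbits there.

**Lemma 1.** *Let $E\subseteq D\subseteq B$, and suppose that every vertex of $D$ can be reached from $E$ along arrows in $D$. Then a $\Gamma_D$-invariant union of $E$-slices is a union of $D$-slices.*

*Proof.* If $a\to b$, then $\tau_b(\tau_b\xi+e_a)+e_a=\xi+e_b$. So a set that is stable under $\tau_b$ and under adding $e_a$ is also stable under adding $e_b$. ∎

**Corollary.** *Let $E\subseteq B_K$ with $\Sigma_E$ connected, and let $\xi$ be $E$-active. A linear form that vanishes on the orbit $\Gamma_E\xi$ vanishes on the whole $E$-slice of $\xi$.*

*Proof.* The linear span of the orbit is $\Gamma_E$-invariant and contains $e_a=\xi+\tau_a\xi$ for some $a\in E$. Apply Lemma 1 to $\{a\}\subseteq E$. ∎

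**Lemma 2.** *If $E\subseteq B_K$ and $\Sigma_E$ is the Dynkin graph $E_6$, then every $E$-slice consists of three $\Gamma_E$-orbits, of sizes $1$, $27$ and $36$.*

*Proof.* Relabel $E$ as the path $1,\dots,5$ with a vertex $0$ attached to $3$. On $\mathbb F_2^E$ use the coordinates
$$
\eta=(\xi_0+\xi_1,\ \ \xi_0+\xi_1+\xi_2,\ \ \xi_0+\xi_2+\xi_3,\ \ \xi_3+\xi_4,\ \ \xi_4+\xi_5,\ \ \xi_5).
$$
For $1\leqslant j\leqslant5$ we have $f_j=\eta_j+\eta_{j+1}$, and $\tau_j$ swaps $\eta_j$ and $\eta_{j+1}$. Hence vectors $\eta$ of equal *weight* (number of ones) lie in one orbit. The map $\tau_0$ adds $\eta_4+\eta_5+\eta_6$ to each of $\eta_1,\eta_2,\eta_3$. It therefore makes exactly the changes of weight $1\leftrightarrow4$, $2\leftrightarrow3$, $3\leftrightarrow6$ and $4\leftrightarrow5$. So the orbits in $\mathbb F_2^E$ are given by the sets of weights $\{0\}$, $\{1,4,5\}$ and $\{2,3,6\}$, and they have the stated sizes.

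In particular, the six forms $f_r$, $r\in E$, have no common zero in $\mathbb F_2^E$ other than $0$. They are thus independent on $\mathbb F_2^E$, and every $E$-slice contains a fixed point. Translation by that point commutes with $\Gamma_E$ and maps $\mathbb F_2^E$ onto the slice. ∎

The next lemma is the key step. It says that once a suitable set $E$ is active, the coordinates in $D\setminus E$ can be prescribed at will.

**Lemma 3.** *Let $E\subseteq D$ be as in Lemma 1, with $E\subseteq B_K$ and $\Sigma_E$ connected. Suppose that either*

(a) *no arrow goes from $D\setminus E$ to $E$, or*

(b) *$\Sigma_E$ is the graph $E_6$.*

*If $\xi$ is $E$-active, then the orbit $\Gamma_D\xi$ has an $E$-active vector in every $E$-slice contained in $\xi+\mathbb F_2^D$.*

*Proof.* Let $X$ be the union of the $E$-slices in which $\Gamma_D\xi$ has an $E$-active vector. By Lemma 1, it suffices to show that $X$ is $\Gamma_D$-invariant.

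Take such a slice $Y$, a nontrivial $\Gamma_E$-orbit $O\subseteq Y\cap\Gamma_D\xi$, and a vertex $b\in D\setminus E$. If $f_b$ vanishes on $Y$, then $\tau_bY=Y$. Otherwise $\tau_bY\subseteq Y\cup(Y+e_b)$, and we must show that $Y+e_b\subseteq X$. It is enough to find $\zeta\in O$ such that $f_b(\zeta)=1$ and $\tau_b\zeta=\zeta+e_b$ is $E$-active.

By the Corollary, some $\zeta\in O$ has $f_b(\zeta)=1$. In case (a) we are done, since adding $e_b$ changes no $f_r$ with $r\in E$.

In case (b), only one vector of $Y+e_b$ fails to be $E$-active, so it suffices that $f_b=1$ at two points of $O$. Suppose there were only one such point. Then the forms $f_b\circ\gamma$, $\gamma\in\Gamma_E$, would restrict to the indicator functions of all the points of $O$. This gives at least $27$ linearly independent affine functions on the six-dimensional affine space $Y$, which has at most $7$. ∎

Case (a) reduces the count to the two blocks.

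**Theorem 3.** *The group $\Gamma_B$ has $2^n+2^{n_L}N_S+2^{n_S}N_L$ orbits in $\mathbb F_2^d$.*

*Proof.* Write vectors as $(x,y)\in\mathbb F_2^S\oplus\mathbb F_2^L$. The group $\Gamma_{B_S}$ changes only $x$. By (A), the group $\Gamma_{B_L}$ acts on $y$ without regard to $x$, and it leaves $x$ unchanged. So each $\Gamma_B$-orbit projects onto a $\Gamma_{B_L}$-orbit $O\subseteq\mathbb F_2^L$.

Suppose that $O$ is nontrivial. By (A), (B) and the connectedness of $\Sigma_B$, Lemma 3(a) applies to $E=B_L$ and $D=B$. It shows that the orbits over $O$ are the sets $(x+\mathbb F_2^{B_S})\times O$. There are $2^{n_S}$ of them.

Suppose that $O=\{y\}$ is one of the $2^{n_L}$ fixed points. By (C), there is an $x$ with $f_r(x,y)=0$ for all $r\in B_S$. Then $\Gamma_B$ fixes $(x,y)$, and translation by $(x,y)$ matches the orbits over $y$ with those over $0$. Since $\Gamma_{B_L}$ acts trivially on $\mathbb F_2^S$, there are $2^{n_S}+N_S$ of them.

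The total is $2^{n_S}N_L+2^{n_L}(2^{n_S}+N_S)$. ∎

The formula is symmetric in $S$ and $L$, so types $B_n$ and $C_n$ can be treated together. To compute $N_K$ we use the following function on $\mathbb F_2^K$:
$$
Q(\xi)=\sum_{k\in K}\xi_k+\sum_{\{k,l\}\in\Sigma_K}\xi_k\xi_l .
$$
For $r\in B_K$ it satisfies
$$
Q(\xi+e_r)=Q(\xi)+1+f_r(\xi),\tag{1}
$$
and hence it is $\Gamma_{B_K}$-invariant.

**Lemma 4.** (i) *If $K$ is a single row with $m$ vertices, then $N_K=m-1$.*

(ii) *If $\Sigma_{B_K}$ contains an induced $E_6$, then $N_K=2^{n_K+1}$.*

*Proof.* (i) Relabel the row $1,\dots,m$ and put $\eta_j=\xi_j+\xi_{j+1}$, with $\xi_{m+1}=0$. For $2\leqslant j\leqslant m$, the map $\tau_j$ swaps $\eta_{j-1}$ and $\eta_j$. The orbits thus correspond to the weights $0,\dots,m$ of $\eta$, and only the weights $0$ and $m$ give fixed points.

(ii) Put $D=B_K$, and let $E\subseteq D$ induce $E_6$. The space $\mathbb F_2^K$ consists of $2^{n_K}$ $D$-slices. We show that each such slice $Z$ contains exactly two nontrivial $\Gamma_D$-orbits.

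Fix an $E$-slice $Y\subseteq Z$. For $r\in E$, the form $f_r$ is not constant on $Z$, because $r$ has a neighbour in $E$. By the Corollary applied to $D$, every nontrivial $\Gamma_D$-orbit in $Z$ therefore contains an $E$-active vector. By Lemma 3(b), it then contains one of the two nontrivial $\Gamma_E$-orbits in $Y$.

It remains to see that these two do not merge. Let $\varphi$ be the $\Gamma_E$-fixed point of $Y$, and let $a,b\in E$ be distinct and nonadjacent. The vectors $\varphi+e_a$ and $\varphi+e_a+e_b$ are $E$-active, and by (1) the invariant $Q$ separates them. ∎

In types $B_n$ and $C_n$, one block is row $n$ and the other, $K$, consists of rows $1,\dots,n-1$. Following [GSV], call $(u,v)$ *generic* if it has a reduced word for which $\Sigma_B$ is connected and $\Sigma_{B_K}$ contains an induced $E_6$. We continue to require that no row is empty; this is tacit in [GSV]. Let $m$ be the number of letters $\pm n$ in the word.

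**Theorem 4.** *For a generic pair $(u,v)$ in type $B_n$ or $C_n$, the set $L^{u,v}(\mathbb R)$ has $(m+5)\cdot2^{n-1}$ connected components.*

*Proof.* Theorems 2 and 3 and Lemma 4 give $2^n+2^{n-1}(m-1)+2\cdot2^n$ components. ∎

We turn to Theorem 1. In all our types $w_0=-1$. Hence $w_0=(s_1\cdots s_n)^{h/2}$ and $\ell(w_0)=nh/2$, where the Coxeter number $h$ is $2n$ for $B_n$ and $C_n$, and $12$ for $F_4$ [H, §§3.18–3.19]. So $(12\dots n)^{h/2}$ is a reduced word for $(e,w_0)$. When all letters are positive, vertices $k<l$ in adjacent rows are joined exactly when $k^-<l^-<k$.

*The case $n\geqslant4$.* Take $\mathbf i=(12\dots n)^n$. Bounded vertices in adjacent rows are joined exactly when they differ by less than $n$. The path $n+1,\dots,2n$ meets every row, so $\Sigma_B$ is connected. The path
$$
n+1,\quad 2n+1,\quad 2n+2,\quad 3n+2,\quad 3n+3,
$$
with the vertex $n+3$ attached to its midpoint, is an induced $E_6$ in rows $1,2,3$. Thus $(e,w_0)$ is generic with $m=n$, and Theorem 4 gives $(n+5)\cdot2^{n-1}$.

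*The case $n=2$.* For $\mathbf i=1212$, the graph $\Sigma_B$ is an edge, and each block is a row with two vertices. Theorem 3 and Lemma 4(i) give $4+2+2=8$.

*The case $n=3$.* A commutation and a braid move turn $(123)^3$ into $\mathbf i=123212323$. The edges $\{5,6\}$ and $\{7,8\}$ show that $\Sigma_B$ is connected. Row $3$ has three vertices, hence two nontrivial orbits. In the other block $K=\{1,2,4,5,6,8\}$, the bounded vertices form a star with centre $6$, and on $\mathbb F_2^K$
$$
f_4=\xi_2+\xi_6,\qquad f_5=\xi_1+\xi_2+\xi_6,\qquad f_8=\xi_6,\qquad f_6=\xi_4+\xi_5+\xi_8 .
$$
Call a leaf $r$ *free* if $f_r=1$. For fixed $(\xi_1,\xi_2)$, each leaf is free for exactly one value of $\xi_6$.

If $\xi_1=\xi_2=0$, all leaves are free when $\xi_6=1$. The vectors with $\xi_6=1$ then lie in one orbit, and $\tau_6$ moves every other active vector into it.

In each of the other three slices, two leaves are free when $\xi_6=z$, say, and the third leaf $p$ is free when $\xi_6\ne z$. Using $\tau_p$ and $\tau_6$ if necessary, we can make $\xi_6=z$, and then set the coordinates of the two free leaves to $0$. This leaves two active vectors, which differ by $e_p$ and are separated by $Q$ in view of (1).

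So $N_K=1+3\cdot2=7$, and Theorem 3 gives $8+4\cdot2+2\cdot7=30$.

The last case completes the proof of Theorem 1.

**Theorem 5.** $\sharp(F_4)=80$.

*Proof.* Commutations turn $12341234$ into $121\,32\,434$, and two braid moves turn this into $212\,32\,343$. Hence $\mathbf i=(21232343)^3$ is a reduced word for $(e,w_0)$. The edges $\{10,11\}$, $\{5,6\}$ and $\{15,16\}$ show that $\Sigma_B$ is connected.

The vertices $5,9,11,13,17$ are consecutive in row $2$, and vertex $10$ of row $1$ is joined only to the middle one. Likewise, $12,14,16,20,22$ are consecutive in row $3$, and vertex $15$ of row $4$ is joined only to the middle one. All these vertices are bounded, so Lemma 4(ii) applies to both blocks and gives $N_S=N_L=8$. Theorem 3 yields $16+4\cdot8+4\cdot8=80$. ∎
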